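\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newenvironment{prf}[1][Proof]{\begin{proof}[{\bf #1}]}{\end{proof}}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introcor}{Corollary~\ref{conjecture}}
\newtheorem*{introthm}{Theorem~\ref{all_networks}}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\ccN{{\mathcal N}}
\def\ccK{{\mathcal K}}

\title{Dimensions of group-based models on phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the dimension of the general group-based model of an arbitrary
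binary phylogenetic network, rooted at a leaf, for every finite abelian group
whose order exceeds an explicit bound. For tree-child networks of any level
the formula holds for all groups of order at least five. This proves the
conjecture of Gross, Krone and Martin on the $3$-sunlet, previously known for
groups of odd order. For a large class of tree-child networks we also obtain
the dimensions of the Jukes--Cantor and Kimura models.
\end{abstract}

{\footnotesize
\noindent\textit{2020 Mathematics Subject Classification.}
Primary: 62R01; Secondary: 14N07, 92D15.\\
\noindent\textit{Keywords:} phylogenetic network, group-based model,
dimension, identifiability.}

\tableofcontents

\section{Introduction and background}

A phylogenetic network records an evolutionary history in which lineages both
split and merge. Together with a finite abelian group $G$, a network $\ccN$
determines an affine cone $V(\ccN,G)$, the Zariski closure of a statistical
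model. The dimension of this cone tells how many parameters can be recovered
from the distribution at the leaves. For a tree the cone is toric, and its
dimension is the rank of an integer matrix. For a network the parametrization
is a sum of monomial maps which share their parameters, and the problem
resembles that of deciding whether a secant variety is defective.

Sections~\ref{section_motivation} and~\ref{section_literature} describe the
models and the earlier results, and Sections~\ref{section_ranks}
and~\ref{section_functions} collect our tools. In Section~\ref{section_models}
we express the model as a sum over flows and reduce a network to its core.
This gives an upper bound on the dimension.

In Section~\ref{section_tree_child} we prove that the bound is attained for
tree-child networks when $|G|\ge5$ (Theorem~\ref{tree_child}). Under a
condition which excludes triangles, the same theorem covers the Jukes--Cantor
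and Kimura models. As a special case we settle the conjecture of Gross, Krone
and Martin~\cite{GKM}.

\begin{introcor}
Let $|G|\ge5$. A level-one network with $m$ edges and $r$ reticulations has a
model of dimension $(m-r)(|G|-1)+1$. In particular, the model of the
$3$-sunlet has dimension $5|G|-4$.
\end{introcor}

In Section~\ref{section_all} we drop all restrictions on the shape of the
network. A tree vertex is called essential if no other vertex lies on all
directed paths from it to the leaves.

\begin{introthm}
Let $\ccN$ be any network with $\beta\ge1$ essential tree vertices. If
$|G|\ge1280\,\beta^2(2+\log\beta)$, then
\[
\dim V(\ccN,G)=(2\beta+1)(|G|-1)+1.
\]
\end{introthm}

A bound on $|G|$ which grows with $\beta$ cannot be avoided, see
Example~\ref{ladder}. For the small groups not covered by these two theorems
we prove only the upper bound.

\subsection{Motivation --- Markov models on networks}\label{section_motivation}

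In a group-based model the states are the elements of $G$, and the probability
of a transition along an edge depends only on the difference of the two states.
The discrete Fourier transform makes such a model on a tree monomial
\cite{ES,SS}. One may require in addition that the parameters be invariant
under a group $B$ of automorphisms of $G$. For $G=\ZZ_2\times\ZZ_2$ and
$|B|=1,2,6$ this gives the Kimura $3$-parameter, Kimura $2$-parameter and
Jukes--Cantor models. When $B$ is trivial the model is called \emph{general}.

On a network, each vertex with two parents inherits its state from one of them,
chosen at random. So the distribution at the leaves is a mixture over the trees
displayed by the network.

\subsection{Dimensions of network models in the literature}
\label{section_literature}

Gross and Long~\cite{GL} used dimensions of these varieties to distinguish
networks with one cycle. Gross, Krone and Martin~\cite{GKM} found the dimension
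for all triangle-free networks of level one, using toric fiber products and the
tropical method of Draisma~\cite{Draisma}. For the missing building block, the
$3$-sunlet, they conjectured the value $5|G|-4$ when $|G|\ge5$. Cox, Gross and
Martin~\cite{CGM} proved this for groups of odd order.

Our upper bound combines degeneracies that have been observed before.
Parameters can be moved across a reticulation, and stacked reticulations and
certain subnetworks can be contracted; see Pardi and Scornavacca~\cite{PS} for
displayed trees with branch lengths and Sullivant~\cite{Sullivant} for Markov
models. The new results are the matching lower bounds. We do not know of an
earlier dimension formula for these models on networks of arbitrary level. For
the related problem of recovering the network itself, see~\cite{BHIM}.

The proofs below do not depend on these papers. They use Jacobian matrices, as
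in Terracini's classical approach to secant varieties, and the following
standard facts.

\subsection{Ranks of regular maps.}\label{section_ranks}

All varieties are complex. The dimension of the image of a regular map on a
smooth irreducible variety is the largest rank of its differential, and this
rank is attained on a dense open set. We call it the \textbf{rank} of the map.

\begin{lem}\label{block}
Let $F(a,t)=(F_1(a),F_2(a,t))$ be a regular map on a product of two smooth
irreducible varieties. If $t\mapsto F_2(a_0,t)$ has rank $d$ for one point
$a_0$, then the rank of $F$ is at least the rank of $F_1$ plus $d$.
\end{lem}
\begin{prf}
The differential is block triangular. At a general point one diagonal block
has the rank of $F_1$ and the other has rank at least $d$.
\end{prf}

\subsection{Functions on a finite abelian group.}\label{section_functions}

We write $\EE$ for the average over $G$ or $G^2$, and $\|f\|^2=\EE|f|^2$.
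For a character $\chi$ put $\widehat f(\chi)=\EE_s f(s)\overline{\chi(s)}$. Then
\[
\EE_{g,h}\,F_1(g)F_2(h)F_3(g+h)
=\sum_\chi\widehat F_1(\chi)\widehat F_2(\chi)\widehat F_3(\overline\chi).
\]
By the Cauchy--Schwarz inequality and Parseval's identity, for
$\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{fourier}
\bigl|\EE_{g,h}\,F_1(g)F_2(h)F_3(g+h)\bigr|
\le\max_\chi|\widehat F_i(\chi)|\cdot\|F_j\|\cdot\|F_k\|.
\end{equation}
This estimate is familiar from additive combinatorics~\cite[Ch.~4]{TV}.
We also need a concentration inequality.

\begin{thm}[McDiarmid~\cite{McDiarmid}]\label{mcdiarmid}
Let $Z$ be a real function of $N$ independent random variables, which changes
by at most $c$ when one variable is changed. The probability that $Z$ differs
from its expectation by at least $t$ is at most $2\exp(-2t^2/(Nc^2))$.
\end{thm}

\section{Group-based models on networks}\label{section_models}

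\subsection{Networks.}

\begin{defin}
A \textbf{network} $\ccN$ is a finite acyclic directed graph without parallel
edges. It has one \textbf{root} $\rho$, with no parent and one child. Every
other vertex is a \textbf{leaf} (one parent, no children), a
\textbf{tree vertex} (one parent, two children) or a \textbf{reticulation}
(two parents, one child). We write $X$ for the set of leaves, $m$ for the
number of edges and $r$ for the number of reticulations.
\end{defin}

Counting edges by their tails we get
\begin{equation}\label{count}
m-r=2\cdot\#\{\text{tree vertices}\}+1.
\end{equation}

\begin{defin}
A network is \textbf{tree-child} if every vertex which is not a leaf has a
child which is not a reticulation~\cite{CRV}. A \textbf{tree path} is a
directed path with no reticulation after its first vertex. Let $L(u)$ be the
set of leaves reached from $u$ by tree paths; in a tree-child network it is
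never empty. A reticulation with parents $u,v$ is \textbf{thin} if $L(u)=L(v)$.
\end{defin}

\begin{ex}\label{level_one}
A network has \textbf{level one} if its undirected cycles are pairwise
disjoint. Every reticulation is the unique sink of some undirected cycle, and
this cycle contains both its parents. Hence a level-one network is tree-child.
Its thin reticulations are those lying on triangles. The \textbf{$3$-sunlet}
is the triangle with three pendant edges, one of which is the root edge.
It has $m=6$ and $r=1$.

A tree-child network is \textbf{normal} if no reticulation has one parent below
the other. Normal networks have no thin reticulations, and they may have
arbitrarily many reticulations in one biconnected component.
\end{ex}

\subsection{Definition by flows.}

Fix a nontrivial finite abelian group $G$ and a subgroup
$B\subset\operatorname{Aut}G$. Let $l$ be the number of $B$-orbits in
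$G\setminus\{0\}$. For $\gamma\in G^X$ and $U\subset X$ put
$\gamma(U)=\sum_{i\in U}\gamma_i$.

A \textbf{switching} $T$ is a spanning tree of $\ccN$ obtained by deleting one
of the two edges entering each reticulation. For $e\in T$ let $U_T(e)$ be the
set of leaves below $e$ in $T$.

\begin{defin}
The \textbf{model} $V(\ccN,G,B)$ is the Zariski closure of the image of the map
\begin{equation}\label{parametrization}
q_\gamma=\sum_T\ \prod_{e\in T}a_e\bigl(\gamma(U_T(e))\bigr),
\qquad\gamma\in G^X,
\end{equation}
where the $a_e\colon G\to\CC$ are arbitrary $B$-invariant functions.
We omit $B$ when it is trivial.
\end{defin}

\begin{rmk}
These are the Fourier coordinates used in~\cite{GKM,CGM}. The inheritance
probabilities are absorbed into the parameters, and the root serves as one more
leaf, with label $-\gamma(X)$. Often the root is placed inside an edge instead.
If a tree path leads from such a root to a leaf, which is always the case in
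level one, then reversing the path and replacing $a_e(s)$ by $a_e(-s)$ along it
brings the model to our form.
\end{rmk}

A \textbf{flow with boundary} $\gamma$ is a labeling $\varphi$ of the edges by
elements of $G$, such that the inflow at each leaf $i$ is $\gamma_i$, and the
inflow equals the outflow at every other vertex except $\rho$. A flow is
\textbf{admissible} if at most one edge with nonzero label enters each vertex.
Call the parameters \textbf{normalized} if $a_e(0)=1$ for all $e$, and for such
parameters put
\begin{equation}\label{flow_sum}
P_\gamma=\sum_\varphi\ \prod_e a_e(\varphi_e),
\end{equation}
the sum being over the admissible flows with boundary $\gamma$.

In an admissible flow every nonzero edge can be continued, along nonzero edges,
to a leaf $i$ with $\gamma_i\ne0$. Going backwards along nonzero edges there is
never a choice. In particular $P_0=1$.

\begin{lem}\label{flows}
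The model is the closure of the cone over the image of $P$. Hence
$\dim V(\ccN,G,B)$ is one more than the rank of $P$.
\end{lem}
\begin{prf}
A switching $T$ supports exactly one flow with boundary $\gamma$, namely
$\varphi_e=\gamma(U_T(e))$, and this flow is admissible. Conversely, an
admissible flow comes from all the switchings that contain its nonzero edges.
Group the terms of~\eqref{parametrization} accordingly. A reticulation with
entering edges $e,e'$ contributes the factor $a_e(\varphi_e)$ if
$\varphi_e\ne0$, and the factor $a_e(0)+a_{e'}(0)$ if both labels are zero.

For general parameters, divide the values of $a_e$ and $a_{e'}$ on
$G\setminus\{0\}$ by $a_e(0)+a_{e'}(0)$. On each remaining edge $e$ divide them
by $a_e(0)$. This gives normalized parameters for which $q$ is a multiple
of~$P$. Every multiple of every $P$ occurs: take $a_e(0)=a_{e'}(0)=\frac12$ at
the reticulations and scale the parameter of the root edge.
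\end{prf}

\subsection{The core.}

Let $w\ne\rho$ be a vertex. The vertices which lie on all directed paths from
$w$ to the leaves are linearly ordered. Denote the last of them by $w^*$, and
call $w$ \textbf{essential} if $w^*=w$. Leaves are essential and reticulations
are not. We write $\beta$ for the number of essential tree vertices.

The vertex $w^*$ is the only essential vertex lying on all paths from $w$ to
the leaves. Indeed, if $z$ lies on all these paths, then a vertex below $z$
lies on all of them exactly when it lies on all paths from $z$ to the leaves.
Consequently:
\begin{itemize}
\item if $w$ is not essential and $w_1$ is a child of $w$, then $w_1^*=w^*$;
\item if $w$ is essential with children $w_1,w_2$, then $w_1^*\ne w_2^*$.
\end{itemize}

\begin{defin}
A \textbf{core} is a finite acyclic directed graph in which exactly one vertex
$\rho$ has no parent, $\rho$ has one outgoing edge, and every other vertex is
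either a \textbf{leaf}, with no outgoing edges, or an \textbf{inner vertex},
with exactly two outgoing edges leading to different children. A vertex may
have many parents.

The \textbf{core of the network} $\ccN$ has as vertices $\rho$ and the
essential vertices. For each edge $e=(u,w)$ of $\ccN$ with $u$ the root or an
essential vertex, it has an edge $e^*=(u,w^*)$.
\end{defin}

A core with $\beta$ inner vertices has $2\beta+1$ edges. Admissible flows and
the map~\eqref{flow_sum} make sense for cores.

\begin{prop}\label{core}
The maps $P$ of a network and of its core have the same image. Consequently
\[
\dim V(\ccN,G,B)\le(2\beta+1)\,l+1\le(m-r)\,l+1.
\]
\end{prop}
\begin{prf}
For an essential vertex $z$ put $R(z)=\{w:w^*=z\}$. Consider an admissible flow
on $\ccN$ and its nonzero edges with head in $R(z)$. Each of them continues to
$z$ along nonzero edges. Since going backwards involves no choice, these edges,
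if there are any, form one path ending at $z$. All edges leaving a vertex of
$R(z)\setminus\{z\}$ have their heads in $R(z)$. So the flow is constant along
the path, and the path starts outside $R(z)$, necessarily at the root or at an
essential vertex.

Thus an admissible flow on $\ccN$ is the same as an admissible flow on the core
together with a choice, for each nonzero edge $e^*$ with $e=(u,w)$, of a path
from $w$ to $w^*$. It follows that $P$ equals the map of the core evaluated at
\[
a_{e^*}(s)=a_e(s)\sum_{Q\colon w\to w^*}\ \prod_{f\in Q}a_f(s),
\qquad s\ne0.
\]
All parameters of the core arise in this way, as we see by putting $a_f=1$ on
the edges leaving inessential vertices. The inequalities follow from
Lemma~\ref{flows} and~\eqref{count}.
\end{prf}

\section{Tree-child networks}\label{section_tree_child}

We remove the leaves one at a time. Each removal which destroys a reticulation
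is governed by one of two small maps, and we study these first.

\subsection{Key examples.}

Let $x,x'$ be $B$-invariant functions on $G\setminus\{0\}$. Let
$y,z\colon G\to\CC^*$ be $B$-invariant with $y(0)=z(0)=1$. These are $4l$
parameters. For $g\ne0$ and $h,k\in G$ put
\begin{equation}\label{two_terms}
F(g,h,k)=x(g)\,\frac{y(h)}{y(g+h)}+x'(g)\,\frac{z(k)}{z(g+k)}.
\end{equation}
The map with all these coordinates corresponds to a cycle of length four.
The map with the coordinates $F(g,h,h)$ alone corresponds to a triangle.

We write a tangent vector as $(\xi,\xi',y\eta,z\zeta)$, where
$\eta(0)=\zeta(0)=0$. Its image under the differential of $F$ is
\begin{multline}\label{differential}
\frac{y(h)}{y(g+h)}\Bigl(\xi(g)+x(g)\bigl(\eta(h)-\eta(g+h)\bigr)\Bigr)\\
+\frac{z(k)}{z(g+k)}\Bigl(\xi'(g)+x'(g)\bigl(\zeta(k)-\zeta(g+k)\bigr)\Bigr).
\end{multline}

For $t\ne0,1$ let $w_t$ be the function equal to $1$ at $0$ and to $t$
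elsewhere. For $g\ne0$ the ratio $R_t(g,h)=w_t(g+h)/w_t(h)$ equals $t$ if
$h=0$, equals $1/t$ if $h=-g$, and equals $1$ otherwise. We shall meet equations
\begin{equation}\label{difference}
f(g+h)-f(h)=\kappa_g+d_g\bigl(R_t(g,h)-1\bigr)\qquad\text{for all }h\in G.
\end{equation}
Summing~\eqref{difference} over $h$ gives
\begin{equation}\label{summed}
|G|\,\kappa_g+d_g\,(t-1)^2/t=0.
\end{equation}
In particular, if $\kappa_g=0$, then $d_g=0$ and $f$ is invariant under
translation by $g$.

\begin{lem}[Square]\label{square}
If $|G|\ge3$, then the map $F$ has rank $4l$ for every $B$.
\end{lem}
\begin{prf}
Take $x=x'=1$ and $y=z=w_t$ with $t=1/(1-|G|)$, so that $t-1=t|G|$.
Suppose that~\eqref{differential} vanishes. Since $h$ and $k$ vary
independently, the first summand is a number $c_g$ depending only on $g$.
So $\eta$ satisfies~\eqref{difference} with $\kappa_g=\xi(g)-c_g$ and
$d_g=-c_g$. Putting $h=0$ and using~\eqref{summed} we get
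\[
\eta(g)=\kappa_g+d_g(t-1)=d_g(t-1)\Bigl(1-\frac{t-1}{t|G|}\Bigr)=0
\]
for all $g\ne0$. Now any $h\notin\{0,-g\}$ gives $\kappa_g=0$. Hence $d_g=0$
and $\xi(g)=0$. In the same way $\zeta=0$ and $\xi'=0$.
\end{prf}

For the triangle we separate the two summands by giving $x$ and $x'$ disjoint
supports. Call a set $S\subset G\setminus\{0\}$ \textbf{rigid} if, for every
$t\ne0,1$, a function $f$ which satisfies an equation~\eqref{difference} for
each $g\in S$ must be constant.

\begin{lem}\label{rigid}
An abelian group of order at least five contains two disjoint rigid sets.
\end{lem}
\begin{prf}
Suppose first that $G=\ZZ_n$. We show that $\{1,2\}$ is rigid. The equation for
$g=1$ gives $f(j)=f(1)+(j-1)\kappa_1$ for $1\le j\le n-1$. The equation for
$g=2$, at $h=1$ and at $h=n-1$, gives
\[
2\kappa_1=\kappa_2=-(n-2)\kappa_1.
\]
So $\kappa_1=0$ and $f$ is constant. By symmetry $\{-1,-2\}$ is rigid too, and
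the two sets are disjoint because $n\ge5$.

Suppose that $G$ is not cyclic. Summing~\eqref{difference} over a coset of
$\langle g\rangle$ other than $\langle g\rangle$ gives $\kappa_g=0$. So every
generating set of nonzero elements is rigid. Write
$G=\langle e_1\rangle\oplus\dots\oplus\langle e_d\rangle$ with nontrivial
summands, and take $S=\{e_1,\dots,e_d\}$. If $d\ge3$, a generating set disjoint
from $S$ is
\[
\{e_1+e_2,\ \dots,\ e_1+e_d,\ e_1+e_2+e_3\}.
\]
If $d=2$, we may assume that $e_1$ has order at least three, and we take
$\{-e_1,\,e_1+e_2\}$.
\end{prf}

\begin{lem}[Triangle]\label{triangle}
If $B$ is trivial and $|G|\ge5$, then the map with coordinates $F(g,h,h)$ has
rank $4l$.
\end{lem}
\begin{prf}
Let $x$ and $x'$ be the indicator functions of disjoint rigid sets $S$ and $S'$.
Take $y=1$ and $z=w_2$. Suppose that~\eqref{differential} vanishes for $k=h$.
Then
\begin{align*}
\eta(g+h)-\eta(h)&=\xi(g)+\xi'(g)R_{1/2}(g,h)&&\text{for }g\in S,\\
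\zeta(g+h)-\zeta(h)&=\xi'(g)+\xi(g)R_2(g,h)&&\text{for }g\in S'.
\end{align*}
By rigidity $\eta$ and $\zeta$ are constant, so they are zero. What remains is
$\xi(g)+\xi'(g)R_{1/2}(g,h)=0$ for all $g\ne0$ and all $h$. As $R_{1/2}(g,h)$
is not constant in $h$, we get $\xi=\xi'=0$.
\end{prf}

\subsection{General case.}

\begin{thm}\label{tree_child}
Let $\ccN$ be a tree-child network. Assume that
\begin{enumerate}
\item $B$ is trivial and $|G|\ge5$, or
\item $B$ is arbitrary, $|G|\ge3$ and $\ccN$ has no thin reticulation.
\end{enumerate}
Then $\dim V(\ccN,G,B)=(m-r)\,l+1$.
\end{thm}
\begin{prf}
By Proposition~\ref{core} it is enough to show that $P$ has rank at least
$(m-r)l$. We use induction on $m$; the case of one edge is clear. If $m>1$,
there is a vertex $p\ne\rho$ which has children, all of them leaves.

\emph{Case 1: $p$ is a tree vertex with children $i,j$.}
Delete $i$ and suppress $p$, obtaining a tree-child network $\ccN'$ with map
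$P'$. The number $m-r$ drops by two. No reticulation becomes thin, because for
a parent $u$ of a reticulation the set $L(u)$ contains $i$ exactly when it
contains $j$.

Take normalized parameters of $\ccN'$, and let $e$ be its edge entering $j$.
Give the edges $(p,i)$ and $(p,j)$ new normalized parameters $x$ and $y$, with
$y$ nowhere zero, and give the edge entering $p$ the parameter $a_e/y$. Then
\[
P_\gamma=x(\gamma_i)\,\frac{y(\gamma_j)}{y(\gamma_i+\gamma_j)}\,P'_{\gamma'},
\]
where $\gamma'$ has the label $\gamma_i+\gamma_j$ at $j$ and agrees with
$\gamma$ at the other leaves. The coordinates with $\gamma_i=0$ form the map
$P'$. At the point where all parameters are $1$ we have $P'_{\gamma'}>0$, and
the kernel of the differential with respect to $(x,y)$ is given by
$\xi(g)+\eta(h)-\eta(g+h)=0$. Summing over $h$ gives $\xi=0$, and then
$\eta=0$. By Lemma~\ref{block} the rank of $P$ exceeds that of $P'$ by at
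least $2l$.

\emph{Case 2: $p$ is a reticulation with child $i$ and parents $u,v$.}
Since $\ccN$ is tree-child, $u$ and $v$ are tree vertices and their other
children are not reticulations. Delete $p$ and $i$ and suppress $u$ and $v$.
The new edges do not end in reticulations, so we obtain a tree-child network
$\ccN'$. The number $m-r$ drops by four. The remaining reticulations keep their
parents, and these keep their sets $L$.

We regard $u$ and $v$ as points on edges of $\ccN'$. Take normalized parameters
of $\ccN'$ and functions $x,x',y,z$ as in~\eqref{two_terms}. Give the edges
$(u,p)$, $(v,p)$, $(p,i)$ the parameters $x$, $x'$, $1$. If $u$ and $v$ lie on
different edges $e$ and $e'$, give the upper and lower parts of $e$ the
parameters $a_e/y$ and $y$, and those of $e'$ the parameters $a_{e'}/z$
and~$z$. If they lie on one edge $e$, say with $v$ above $u$, give its three
parts the parameters $a_e/z$, $z/y$, $y$ from top to bottom. Again the
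coordinates with $\gamma_i=0$ form the map $P'$ of~$\ccN'$.

Choose a switching $T$ of $\ccN'$. It contains the edges on which $u$ and $v$
lie. Let $U$ and $U'$ be the sets of leaves of $\ccN'$ below $u$ and below $v$
in $T$. They are nonempty, as they contain $L(u)$ and $L(v)$. Specialize the
parameters of $\ccN'$, for $s\ne0$, to $a_e(s)=1$ if $e\in T$ and $a_e(s)=0$
otherwise. For $\gamma_i\ne0$ only two flows survive in~\eqref{flow_sum}, one
through $(u,p)$ and one through $(v,p)$. They give
\[
P_\gamma=F\bigl(\gamma_i,\gamma(U),\gamma(U')\bigr).
\]
If $U\ne U'$, the pair $(\gamma(U),\gamma(U'))$ takes all values in $G^2$, and
this map has rank $4l$ by Lemma~\ref{square}. If $U=U'$, it has rank $4l$ under
the first assumption, by Lemma~\ref{triangle}. In both situations
Lemma~\ref{block} completes the induction step.

It remains to see that $U=U'$ forces $p$ to be thin. In this case one of the
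two points, say $v$, is above the other in $T$. Consider a vertex other than
$u$ on the path of $T$ from $v$ to $u$. Any child of it off the path is a
reticulation, for otherwise a tree path would lead to a leaf in
$U'\setminus U$. So every tree path from $v$ to a leaf passes through $u$.
There is at least one such path, hence $L(v)=L(u)$.
\end{prf}

\begin{cor}\label{conjecture}
Let $|G|\ge5$. A level-one network with $m$ edges and $r$ reticulations has a
model of dimension $(m-r)(|G|-1)+1$. In particular, the model of the
$3$-sunlet has dimension $5|G|-4$.
\end{cor}
\begin{prf}
Apply Theorem~\ref{tree_child} to the networks of Example~\ref{level_one}.
\end{prf}

\begin{ex}
On a normal network the Jukes--Cantor, Kimura $2$-parameter and Kimura
$3$-parameter models have dimensions $(m-r)+1$, $2(m-r)+1$ and $3(m-r)+1$.
For triangle-free networks of level one, the second part of
Theorem~\ref{tree_child} recovers the formula of~\cite{GKM}.
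\end{ex}

\section{Arbitrary networks}\label{section_all}

A general network can have many reticulations above very few leaves, so
removing leaves is no longer enough. Instead we look at the root and two leaves
at a time. The resulting marginal is a mixture of models on tripods, grouped by
the vertex at which the two lineages meet. We first show that for a large group
the differential of such a mixture splits into the contributions of these
vertices. Then we show that these contributions control all the parameters.
Throughout this section $B$ is trivial.

\subsection{Mixtures on the tripod.}

Fix $\beta\ge1$ and assume that $N=|G|\ge1280\,\beta^2(2+\log\beta)$, where the
logarithm is natural. Put $\theta=1/(4\beta)$.

\begin{lem}\label{random}
There are functions $y_1,\dots,y_\beta\colon G\to\CC$ of absolute value one
such that, for all $v\ne w$ and $z=y_v\overline{y_w}$, the numbers
\[
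\widehat z(\chi),\qquad
\EE_s\,z(s)\overline{z(s+t)}\quad(t\ne0),\qquad
\EE_s\,z(s)z(t-s)\quad(t\in G)
\]
all have absolute value at most $\theta$.
\end{lem}
\begin{prf}
Choose all the values $y_v(s)$ independently and uniformly on the unit circle.
Then the values of each $z$ are also independent and uniform. Each of the
listed averages has expectation zero, and it changes by at most $4/N$ when one
value of $z$ is changed. By Theorem~\ref{mcdiarmid}, applied to the real and
imaginary parts, its absolute value exceeds $\theta$ with probability at most
$4\exp(-\theta^2N/16)$.

Up to conjugation there are at most $3N\beta^2/2$ averages. Put
$\lambda=N/(256\beta^2)$, so that $\lambda\ge10+5\log\beta$. The probability
that some average is too large is at most
\[
6N\beta^2e^{-\lambda}=1536\,\beta^4\lambda e^{-\lambda}
\le1536\,e^{-10}\,\frac{10+5\log\beta}{\beta}\le15360\,e^{-10}<1.\qedhere
\]
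\end{prf}

For these functions put $Y_v(g,h)=y_v(g)y_v(h)/y_v(g+h)$.

\begin{prop}\label{separation}
For $v=1,\dots,\beta$ let $f_{v,1},f_{v,2}$ be functions on $G\setminus\{0\}$
and let $f_{v,3}$ be a function on $G$. Suppose that
\begin{equation}\label{relation}
\sum_vY_v(g,h)\bigl(f_{v,1}(g)+f_{v,2}(h)+f_{v,3}(g+h)\bigr)=0
\qquad\text{for all }g,h\ne0.
\end{equation}
Then for each $v$ the three functions are constant, and the three constants add
up to zero.
\end{prop}
\begin{prf}
Subtract from $f_{v,1}$ and $f_{v,2}$ their averages over $G\setminus\{0\}$,
and add these averages to $f_{v,3}$. Then extend $f_{v,1}$ and $f_{v,2}$ to $G$
by zero, so that they have average zero on $G$. We must show that
$\sigma=\sum_{v,i}\|f_{v,i}\|^2$ is now zero.

Let $H$ be the left side of~\eqref{relation}, as a function on all of $G^2$.
It is the sum of the functions
\[
H_{v,1}=Y_v\,f_{v,1}(g),\qquad H_{v,2}=Y_v\,f_{v,2}(h),\qquad
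H_{v,3}=Y_v\,f_{v,3}(g+h),
\]
and $\|H_{v,i}\|=\|f_{v,i}\|$. Any two of $g,h,g+h$ are independent and
uniformly distributed, so the three functions with the same $v$ are orthogonal.
For $v\ne w$ we claim that
\[
\bigl|\EE\,H_{v,i}\overline{H_{w,j}}\bigr|\le\theta\,\|f_{v,i}\|\,\|f_{w,j}\|.
\]
We have $Y_v\overline{Y_w}=z(g)z(h)\overline{z(g+h)}$ with
$z=y_v\overline{y_w}$. If $i\ne j$, one of the arguments $g,h,g+h$ occurs only
in the factor $z$ or $\overline z$. The claim then follows from~\eqref{fourier}
and the first bound of Lemma~\ref{random}. If $i=j=1$, only $g\ne0$
contributes, and we average over $h$ using the second bound. The case $i=j=2$
is symmetric. If $i=j=3$, we average with $g+h$ fixed and use the third bound.
This proves the claim, and therefore
\[
\|H\|^2\ge\bigl(1-3(\beta-1)\theta\bigr)\sigma\ge\sigma/4.
\]

On the other hand $H$ vanishes unless $g=0$ or $h=0$. The function
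$h\mapsto H(0,h)$ is a sum of $2\beta$ functions with norms $\|f_{v,2}\|$ and
$\|f_{v,3}\|$. So its squared norm is at most $2\beta\sigma$, and the same
holds for $g\mapsto H(g,0)$. Hence $\|H\|^2\le4\beta\sigma/N$. Since
$N>16\beta$, we conclude that $\sigma=0$.
\end{prf}

\subsection{Path polynomials of a core.}

Let $\ccK$ be a core with $\beta$ inner vertices. Take one variable $c_e$ for
each edge, and for a path $Q$ write $c^Q=\prod_{e\in Q}c_e$. For a vertex $w$,
an inner vertex $v$ and leaves $i\ne j$ define
\[
\tau_w(c)=\sum_{Q\colon\rho\to w}c^Q,\qquad
\Psi_v^{ij}(c,c')=\sum_{(Q,Q')}c^Q\,(c')^{Q'},\qquad
\psi_v^{ij}(c)=\Psi_v^{ij}(c,c).
\]
The second sum is over the pairs of paths $Q\colon v\to i$ and
$Q'\colon v\to j$ which have only the vertex $v$ in common. We fix a linear
order of the vertices in which parents precede children and the leaves come
last.

\begin{lem}\label{nonzero}
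For each inner vertex $v$ some polynomial $\psi_v^{ij}$ is nonzero.
\end{lem}
\begin{prf}
Start two paths with the two edges leaving $v$. Until both ends are leaves,
extend the path whose end is earlier, to a child different from the end of the
other path. All the vertices left behind precede both current ends, so the
paths do not meet.
\end{prf}

\begin{lem}\label{path_rank}
The map whose coordinates are all the $\tau_w$ and all the $\psi_v^{ij}$ has
rank $2\beta+1$.
\end{lem}
\begin{prf}
We use induction on $\beta$. If no vertex has two parents, then
$c_e=\tau_w/\tau_u$ for each edge $e=(u,w)$, and we are done.

Otherwise let $u$ be the first vertex having a child $w$ with more than one
parent. The child of the root has only one parent, so $u$ is an inner vertex.
By the choice of $u$ it has a single parent $p$, and the other child of $p$, if
there is one, has a single parent too. Let $w'$ be the second child of $u$, and
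put $e_0=(p,u)$, $e=(u,w)$, $e'=(u,w')$. Delete $e$ and replace $e_0,e'$ by one
edge $(p,w')$. Since $w'$ was not a child of $p$, the result is a core $\ccK'$
with $\beta-1$ inner vertices.

Restrict to the hyperplane $c_e=0$. There the polynomials attached to vertices
other than $u$ become those of $\ccK'$, with the variable of the new edge equal
to $c_{e_0}c_{e'}$. By induction they have rank $2\beta-1$. They do not change
when $c_{e_0}$ and $c_{e'}$ are multiplied by $t$ and $1/t$, whereas
$\tau_u=\tau_pc_{e_0}$ does. So together with $\tau_u$ they have rank $2\beta$
on the hyperplane.

Finally, by Lemma~\ref{nonzero} some $\psi_u^{ij}$ is $c_e$ times a nonzero
polynomial not involving $c_e$. At a general point of the hyperplane its
differential is a nonzero multiple of $dc_e$. So at such a point the
differential of the whole map has rank $2\beta+1$.
\end{prf}

\subsection{Computing the dimension.}

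\begin{thm}\label{all_networks}
Let $\ccN$ be any network with $\beta\ge1$ essential tree vertices. If
$|G|\ge1280\,\beta^2(2+\log\beta)$, then
\[
\dim V(\ccN,G)=(2\beta+1)(|G|-1)+1.
\]
\end{thm}
\begin{prf}
Let $\ccK$ be the core of $\ccN$. By Lemma~\ref{flows} and
Proposition~\ref{core} it is enough to find a point at which the map $P$ of
$\ccK$ has injective differential. For $s\ne0$ write $a(s)=(a_e(s))_e$.

\emph{Step 1: the marginals.}
If $\gamma$ has the label $s\ne0$ at a leaf $i$ and zero elsewhere, an
admissible flow is a path from $\rho$ to $i$. So
\begin{equation}\label{one_leaf}
P_\gamma=\tau_i(a(s)).
\end{equation}
Let $\gamma$ have labels $g,h\ne0$ at leaves $i\ne j$ and zero elsewhere.
The nonzero edges of an admissible flow form two paths traced backwards from
$i$ and $j$. Such a path stops either at the root or at a vertex with two
nonzero outgoing edges. So the paths meet at an inner vertex $v$. If $g+h=0$
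they stop there, and otherwise they continue together to the root. Hence
\begin{equation}\label{two_leaves}
P_\gamma=\sum_vT_v(g+h)\,\Psi_v^{ij}\bigl(a(g),a(h)\bigr),
\qquad
T_v(s)=\begin{cases}\tau_v(a(s))&s\ne0,\\1&s=0.\end{cases}
\end{equation}

\emph{Step 2: the point.}
Index the functions of Lemma~\ref{random} by the inner vertices, and put
$y_w=1$ for the root and the leaves. Choose $c$ with nonzero coordinates at
which the map of Lemma~\ref{path_rank} has injective differential, and at which
all the $\tau_w$ and all the nonzero polynomials $\psi_v^{ij}$ take nonzero
values.

These conditions are preserved by the substitution
$c_{(u,w)}\mapsto c_{(u,w)}t_w/t_u$, where $t_w\in\CC^*$ equals $1$ at the root
and the leaves. Indeed, it multiplies $\tau_w$ by $t_w$ and $\psi_v^{ij}$ by
$t_v^{-2}$. So we may assume that $\tau_v(c)=y_v(0)$ for every inner vertex
$v$. Our point is
\[
a_e(s)=c_e\,\frac{y_u(s)}{y_w(s)}\qquad\text{for }e=(u,w),\ s\ne0.
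\]
The factors $y$ telescope along paths. At this point
$T_v(s)=\tau_v(c)/y_v(s)$ for all $s$, including $s=0$, and the term of $v$
in~\eqref{two_leaves} equals $Y_v(g,h)\,\tau_v(c)\,\psi_v^{ij}(c)$.

\emph{Step 3: the kernel.}
Consider a vector in the kernel of the differential. It is tangent to a curve
obtained by replacing $c$ with $c+\varepsilon\,\xi(s)$ in the formula for
$a(s)$, for some vectors $\xi(s)\in\CC^{2\beta+1}$, $s\ne0$. Fix leaves
$i\ne j$. Differentiating~\eqref{two_leaves} gives the
relation~\eqref{relation} with
\begin{align*}
f_{v,1}(g)&=\tau_v(c)\cdot d\Psi_v^{ij}\bigl(\xi(g),0\bigr),\\
f_{v,2}(h)&=\tau_v(c)\cdot d\Psi_v^{ij}\bigl(0,\xi(h)\bigr),\\
f_{v,3}(s)&=\psi_v^{ij}(c)\cdot d\tau_v\bigl(\xi(s)\bigr)\quad(s\ne0),
\qquad f_{v,3}(0)=0.
\end{align*}
Here the differentials are taken at $(c,c)$ and at $c$. By
Proposition~\ref{separation} the function $f_{v,3}$ is constant, hence zero,
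and $f_{v,1}(s)+f_{v,2}(s)=0$ for all $s\ne0$.

The second conclusion says that $d\psi_v^{ij}(\xi(s))=0$ for all $v,i,j$.
The first one, with $i,j$ chosen by Lemma~\ref{nonzero}, gives
$d\tau_v(\xi(s))=0$ for every inner vertex $v$.
Differentiating~\eqref{one_leaf} gives $d\tau_i(\xi(s))=0$ for every leaf $i$.
By the choice of $c$ we get $\xi(s)=0$ for all $s\ne0$.
\end{prf}

\begin{rmk}
If $\beta=0$, the core is a single edge and the formula holds for every $G$.
Under the assumptions of Theorem~\ref{tree_child} or
Theorem~\ref{all_networks}, the map $P$ of the core is generically finite.
In statistical terms, a general point of the model determines the normalized
parameters of the core up to finitely many choices.
\end{rmk}

\begin{ex}\label{ladder}
Take a path from the root through tree vertices $v_1,\dots,v_\beta$ to a leaf.
Merge the second outgoing edges of the $v_k$, using $\beta-1$ reticulations,
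into one edge leading to another leaf. All the $v_k$ are essential. The model
lies in a space of dimension $|G|^2$, so the formula of
Theorem~\ref{all_networks} fails whenever $|G|<2\beta$. Thus the smallest
threshold valid for all networks with $\beta$ essential tree vertices lies
between $2\beta$ and $O(\beta^2\log\beta)$. For $\beta=2$ this network is the
$3$-sunlet.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BHIM}
J.~Brits, N.~Holtgrefe, L.~van Iersel, S.~Martin,
\emph{On tree-network distinguishability and full identifiability of
phylogenetic networks}, arXiv:2607.12919.

\bibitem{CRV}
G.~Cardona, F.~Rossell\'o, G.~Valiente,
\emph{Comparison of tree-child phylogenetic networks},
IEEE/ACM Trans. Comput. Biol. Bioinform. 6 (2009).

\bibitem{CGM}
S.~Cox, E.~Gross, S.~Martin,
\emph{Group-based phylogenetic models on 3-sunlet networks},
Bull. Math. Biol. 87 (2025).

\bibitem{Draisma}
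J.~Draisma, \emph{A tropical approach to secant dimensions},
J. Pure Appl. Algebra 212 (2008).

\bibitem{ES}
S.~N.~Evans, T.~P.~Speed,
\emph{Invariants of some probability models used in phylogenetic inference},
Ann. Statist. 21 (1993).

\bibitem{GKM}
E.~Gross, R.~Krone, S.~Martin,
\emph{Dimensions of level-1 group-based phylogenetic networks},
Bull. Math. Biol. 86 (2024).

\bibitem{GL}
E.~Gross, C.~Long, \emph{Distinguishing phylogenetic networks},
SIAM J. Appl. Algebra Geom. 2 (2018).

\bibitem{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences},
in: Surveys in Combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141,
Cambridge University Press, 1989.

\bibitem{PS}
F.~Pardi, C.~Scornavacca,
\emph{Reconstructible phylogenetic networks: do not distinguish the
indistinguishable}, PLoS Comput. Biol. 11 (2015).

\bibitem{SS}
B.~Sturmfels, S.~Sullivant, \emph{Toric ideals of phylogenetic invariants},
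J. Comput. Biol. 12 (2005).

\bibitem{Sullivant}
S.~Sullivant, \emph{Phylogenetic network models as graphical models},
preprint, 2025.

\bibitem{TV}
T.~Tao, V.~Vu, \emph{Additive Combinatorics},
Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
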